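\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prb}{Problem}

\newcommand{\Pp}{{\sf P}}
\newcommand{\E}{{\sf E}}
\newcommand{\Var}{{\sf Var}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}

\title{The Shelah--Spencer law for order-invariant sentences and bounded-depth circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A first order formula about graphs is \textit{order-invariant} if it may refer to a linear order of the vertices, but its truth value never depends on the choice of the order. Such formulae are strictly more expressive than ordinary first order formulae. We find all $\alpha>0$ for which the sparse random graph $G(n,n^{-\alpha})$ obeys the zero-one law for order-invariant sentences. They turn out to be the same as in the theorem of Shelah and Spencer; in particular, the law holds for every irrational $\alpha$. For the same $\alpha$, every order-invariant formula, with any number of free variables, is a.a.s. equivalent to a first order formula that does not use the order.

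Both results come from a statement about arbitrary Boolean circuits of bounded depth and polynomial size: the proportion of relabellings of $G(n,n^{-\alpha})$ accepted by such a circuit is concentrated. We prove it by classifying the sets of new edges to which a gate of the circuit can react.
\end{abstract}

\section{Introduction}\label{intro}

The random graph $G(n,p)$ has vertex set $V_n=\{1,\ldots,n\}$, and its edges appear independently, each with probability $p$ (see~\cite{AS,JLR}). The study of its logical properties began with the theorem of Glebskii, Kogan, Liogon'kii and Talanov~\cite{GKLT} and of Fagin~\cite{Fagin}, according to which every first order sentence has limiting probability $0$ or $1$ in $G(n,1/2)$.

Let us fix the terminology; details can be found in~\cite{Libkin}. \textit{First order} (FO) formulae speak about adjacency and equality of vertices, using Boolean connectives and quantifiers over vertices. \textit{Monadic second order} (MSO) formulae may also quantify over sets of vertices. A random graph \textit{obeys the zero-one law} for a class of sentences if each of them is asymptotically almost surely (a.a.s.) true or a.a.s. false. For $p=n^{-\alpha}$, the FO case is governed by the set of \textit{exceptional} exponents
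$$
\cX=\bigl(\mathbb{Q}\cap(0,1]\bigr)\cup\{1+1/\ell:\ \ell=1,2,\ldots\}.
$$

\begin{theorem}[Shelah and Spencer~\cite{SS}]\label{thm_SS}
For $\alpha>0$, the FO zero-one law holds in $G(n,n^{-\alpha})$ exactly when $\alpha\notin\cX$.
\end{theorem}

This law is easily destroyed by strengthening the language. For MSO it fails at every $\alpha\in(0,1)$, as shown by Tyszkiewicz~\cite{Tysz}. At irrational $\alpha\in(0,1)$ it also fails for the infinitary logic with boundedly many variables~\cite{Sh_fail}. On the other hand, Kupavskii and Zhukovskii~\cite{KZ} proved that MSO sentences of quantifier depth $3$ obey the law for all but ten values of $\alpha$. They make a finite list of the configurations that a short sentence can see once a set has been chosen, and decide for each of them whether it occurs. The law can fail only if some item of the list is at its threshold, as happens at $\alpha=4/5$ and $\alpha=5/6$ for two small graphs of density $1/\alpha$. A positive result of another kind, for a language of real-valued terms, is due to Benedikt and Zhukovskii~\cite{BZ}.

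In this paper, the object given to a sentence is a linear order rather than a set, and the quantifier depth is arbitrary. An FO formula $\varphi(y_1,\ldots,y_m)$ with an additional symbol $<$ is \textit{order-invariant} if, for every finite graph and every $m$-tuple of its vertices, all linear orders of the vertex set give $\varphi$ the same truth value. An example of Gurevich shows that such formulae express more than FO formulae do (see~\cite[Chapter 5]{Libkin} and~\cite{Schw}).

Earlier results do not decide whether they obey the law. Without invariance, the probabilities of sentences about ordered random graphs need not converge~\cite{CHS}, although Shelah~\cite{Sh_weak} proved that they change slowly with $n$. The main general restriction on invariant formulae is locality~\cite{GS,AMSS}, and it says nothing for $\alpha<1$, when the diameter of the random graph is a.a.s. bounded. We give the complete answer.

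\begin{theorem}\label{thm_law}
For $\alpha>0$, the zero-one law for order-invariant sentences holds in $G(n,n^{-\alpha})$ exactly when $\alpha\notin\cX$. Moreover, if $\alpha\notin\cX$ and $\varphi$ is an order-invariant sentence, then there are $b\in\{0,1\}$ and $\delta>0$ such that
$$
|\Pp(G(n,p)\models\varphi)-b|\le n^{-\delta}
$$
for all large $n$ and all $p\in[n^{-\alpha-\delta},n^{-\alpha+\delta}]$.
\end{theorem}

The set of exponents at which a fixed sentence violates the law may be infinite (see~\cite{KZ}). By Theorem~\ref{thm_law}, for an order-invariant sentence this set has no irrational limit points. Our second result says that the order can be removed even from formulae with free variables.

\begin{theorem}\label{thm_collapse}
Let $\alpha>0$, $\alpha\notin\cX$ and $A>0$. For every order-invariant formula $\varphi(\bar y)$ there is an FO formula $\psi(\bar y)$, not containing $<$, such that
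$$
\Pp\Bigl(G(n,n^{-\alpha})\models\forall\bar y\ \bigl(\varphi(\bar y)\leftrightarrow\psi(\bar y)\bigr)\Bigr)=1-O(n^{-A}).
$$
\end{theorem}

The substance of both theorems is in the range $\alpha<1$, where, as far as we know, they were not known for any irrational $\alpha$. For $\alpha>1$ the components are a.a.s. of bounded size, and on such graphs the order is already known to add nothing~\cite{EEH}.

We use very little about the logic apart from the fact that formulae are evaluated by circuits of bounded depth and polynomial size. For a function $f$ of a graph on $V_n$, let $\bar f(G)$ be the average of $f(\pi G)$ over all permutations $\pi$ of $V_n$.

\begin{theorem}\label{thm_circuit}
Let $\alpha>0$, $\alpha\notin\cX$, and let $d,c$ be positive integers. There is $\delta>0$ such that, for all large $n$, all $p\in[n^{-\alpha-\delta},n^{-\alpha+\delta}]$ and every function $f$ computed by a circuit of depth at most $d$ and size at most $n^c$,
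$$
\Var\,\bar f(G(n,p))\le n^{-\delta}.
$$
\end{theorem}

If $f$ is an isomorphism-invariant property, then $\bar f=f$, and so its probability is close to $0$ or to $1$. No symmetry of the circuit itself is assumed; uniform families of symmetric circuits of this kind define only FO properties~\cite{DGS}. In particular, a monotone graph property with threshold $n^{-\alpha+o(1)}$, where $\alpha$ is irrational, has no circuits of bounded depth and polynomial size. This may be compared with Friedgut's theorem~\cite{Friedgut} that coarse thresholds have rational exponents.

Here is the idea of the proof. It resembles~\cite{KZ} in reducing to a finite list of small configurations and comparing each of them with the density $1/\alpha$, but we work with circuits instead of the Ehrenfeucht game. Consider sets of $e$ new edges that cover $v$ vertices. There are about $n^v$ such sets. By the switching lemma, a gate reacts to at most about $p^{-e}=n^{\alpha e}$ of them. Their contribution to the variance of $\bar f$ is negligible once the number of sets to which the circuit reacts is well below the \textit{geometric mean} $n^{(v+\alpha e)/2}$ of these two bounds. For bounded $e$, this holds whenever $v\ne\alpha e$. The difficulty is that $e$ is unbounded, so that $v-\alpha e$ comes arbitrarily close to zero. We show that a set to which a gate reacts splits into blocks, each of which is also noticed by a single input of the gate. Small blocks belong to the finite list. Large blocks are treated by induction, and they gain enough to pay for the choice of the input.

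The study of the reaction of individual gates to added subgraphs, in terms of the quantity $v-\alpha e$, goes back to Rossman's lower bounds for subgraph problems~\cite{Ros_clique,LRR,Ros_paths}, which are the closest predecessors of our argument. Minimal blocks come from Nisan's work on block sensitivity~\cite{Nisan}. The level-by-level choice of constants, and the closures used for Theorem~\ref{thm_collapse}, are modelled on~\cite{SS}. We do not use the positive part of Theorem~\ref{thm_SS}, and so we obtain a new proof of it. The argument needs $p$ to decay polynomially, and we make no claim about constant $p$. It also leaves the following question open.

\begin{prb}
Is the conclusion of Theorem~\ref{thm_collapse} true for some rational $\alpha\in(0,1)$?
\end{prb}

Table~\ref{tab} compares the three languages. Section~\ref{pre} collects the tools. The exceptional exponents are treated in Section~\ref{fail}. In Sections~\ref{sec_decay}--\ref{sec_collapse} we derive Theorems~\ref{thm_circuit},~\ref{thm_law} and~\ref{thm_collapse} from one lemma, which is then proved in Section~\ref{sec_class}.

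\begin{table}[!ht]
\centering
\begin{tabular}{|c|c|c|}
\hline
Sentences & The law fails in $G(n,n^{-\alpha})$ iff & Reference\\
\hline
FO & $\alpha\in\cX$ & \cite{SS}\\
\hline
order-invariant FO & $\alpha\in\cX$ & Theorem~\ref{thm_law}\\
\hline
MSO & $\alpha\in\cX\cup(0,1]$ & see \cite{Tysz,KZ}\\
\hline
\end{tabular}
\caption{\small Exponents without a zero-one law.}
\label{tab}
\end{table}

\section{Preliminaries}\label{pre}

Let $\cE$ be the set of all pairs of vertices of $V_n$. We identify a graph on $V_n$ with a subset of $\cE$, and with its indicator vector $(x_\xi)_{\xi\in\cE}$. For $B\subseteq\cE$, the set of vertices covered by $B$ is denoted by $V(B)$. The subgraph induced by $G$ on $U$ is $G|_U$. In probabilistic statements, $G$ stands for $G(n,p)$. We write $n^{-\omega(1)}$ for a quantity that is $O(n^{-A})$ for every fixed $A$.

\medskip
\textbf{Types of sets of pairs}
\smallskip

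Let $U\subseteq V_n$ and $B\subseteq\cE$. Put
$$
v_U(B)=|V(B)\setminus U|,\qquad \Delta_U(B)=v_U(B)-\alpha|B|.
$$
The pair $(v_U(B),|B|)$ is the \textit{type} of $B$ over $U$. A nonempty $B$ is \textit{sparse}, \textit{critical} or \textit{dense} over $U$ if $\Delta_U(B)$ is positive, zero or negative, respectively. For $j\ge1$, let
$$
\gamma_j=\min\{|v-\alpha e|:\ v,e\in\mathbb{Z},\ 1\le e\le j,\ 0\le v\le 2e,\ v\neq\alpha e\}.
$$
Then $\gamma_1\ge\gamma_2\ge\ldots>0$, and $|\Delta_U(B)|\ge\gamma_j$ for every sparse or dense $B$ with $|B|\le j$. The assumption $\alpha\notin\cX$ enters the proofs only through the next lemma.

\begin{lemma}\label{critical}
If $\alpha\notin\cX$, then every set that is critical over $U$ has a proper subset that is dense over $U$.
\end{lemma}

\begin{proof}
If a critical $B$ exists, then $\alpha$ is rational, and hence $\alpha>1$. The type $(v,e)$ of a connected component of $B$ satisfies $v\le e+1$. Thus $v=\alpha e$ would force $\alpha=1+1/e$, and so no component is critical. The values of $\Delta_U$ on the components sum to zero. Therefore one of them is negative.
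\end{proof}

\textbf{Circuits}
\smallskip

A \textit{circuit} is an acyclic directed graph with a distinguished output node. Its sources are variables, negated variables and constants. Each of the other nodes, called \textit{gates}, computes the AND or the OR of its inputs, whose number is not restricted. The \textit{size} is the number of nodes. The \textit{height} of a node is the length of a longest path ending in it, and the \textit{depth} is the largest height. A \textit{$(d,c)$-circuit} has variables $x_\xi$, $\xi\in\cE$, depth at most $d$ and size at most $n^c$. We identify a node with the $\{0,1\}$-valued function that it computes, and a circuit with its output.

Let $\varphi(\bar y)$ be an FO formula with $<$, interpreted as the usual order of $V_n$. Moving negations to the atoms and replacing quantifiers by gates, we see that the truth value of $\varphi$ on any given tuple is computed by a $(d,c)$-circuit, where $d$ and $c$ depend only on $\varphi$.

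We need the following known facts. The first is the usual iterated form of H\aa stad's switching lemma~\cite{Hastad}, and the second is the theorem of Linial, Mansour and Nisan~\cite{LMN}. See~\cite[Section 4.5]{OD} for both.

\begin{theorem}\label{switch}
For every $d$ there is $C=C(d)\ge1$ such that every circuit $f$ of depth at most $d$ and size at most $M$ has the following properties.

1. Let $s\ge 2+\log_2M$ be an integer. Leave each variable free independently with probability $s^{-C}$, and assign independent uniform values to the others. With probability at least $1-2^{-s}$, the resulting function has a decision tree of depth at most $s$.

2. For $t\ge1$, the Fourier coefficients $\tilde f(T)$ of $f$ with respect to the uniform measure satisfy $\sum_{|T|>t}\tilde f(T)^2\le CM\exp(-t^{1/C}/C)$.
\end{theorem}

\begin{theorem}[Shelah {\cite[Theorem 3.1]{Sh_weak}}]\label{slices}
Fix $d$ and $c$. A circuit in $2N+1$ variables, of depth at most $d$ and size at most $N^c$, accepts a uniformly random input with $N$ ones and a uniformly random input with $N+1$ ones with probabilities that differ by $o(1)$ as $N\to\infty$, uniformly over all such circuits.
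\end{theorem}

\textbf{Essential sets}
\smallskip

For a real function $f$ of a graph and disjoint $W,B\subseteq\cE$, put
$$
\partial_Bf(W)=\sum_{Z\subseteq B}(-1)^{|B\setminus Z|}f(W\cup Z).
$$
We call $B$ \textit{essential} for $f$ at $W$ if $B\ne\varnothing$, $B\cap W=\varnothing$ and $\partial_Bf(W)\ne0$. In this case $f$ is not constant on the graphs $W\cup Z$, $Z\subseteq B$. For $B'\subseteq B$ we have
\begin{equation}\label{split}
\partial_Bf(W)=\sum_{Z\subseteq B'}(-1)^{|B'\setminus Z|}\,\partial_{B\setminus B'}f(W\cup Z).
\end{equation}
Let $N_j(f,W)$ be the number of $j$-element sets that are essential for $f$ at $W$.

\begin{lemma}\label{few}
Let $0<p\le1/2$, and let $f,C,s$ be as in part 1 of Theorem~\ref{switch}, the variables of $f$ being $x_\xi$, $\xi\in\cE$. Then, for every $j\ge1$,
$$
\Pp\Bigl(N_j(f,G)>2\bigl(2s^{C+1}/p\bigr)^j\Bigr)\le n^{2j}2^{-s}.
$$
\end{lemma}

\begin{proof}
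A function with a decision tree of depth at most $s$ has at most $(2s)^j$ essential $j$-element sets at any input $W$. Indeed, an essential $B$ contains one of the at most $s$ pairs $\xi$ queried on $W$. If $j>1$, then by~\eqref{split} the set $B\setminus\{\xi\}$ is essential at $W$ or at $W\cup\{\xi\}$, and we apply induction.

Put $q=s^{-C}$, and let $R$ be a copy of $G(n,pq)$ independent of $G$. Restrict $f$ by leaving the variables of $R$ free and setting the others according to $G$. Each variable independently becomes free, $1$ or $0$ with probabilities $pq$, $(1-pq)p$ and $(1-pq)(1-p)$. The last two numbers are at least $p(1-q)/2$. So the same distribution can be obtained in two stages. First, each variable is kept with probability $p$, and otherwise receives a suitably biased value. Then the restriction from Theorem~\ref{switch} is applied to the kept variables. The first stage increases neither size nor depth. Hence $\E\,\rho(G)\le2^{-s}$, where $\rho(G)$ is the conditional probability, given $G$, that the restricted function has no decision tree of depth at most $s$.

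A subset of $R$ that is essential for $f$ at $G$ is essential for the restricted function at $G\cap R$. Averaging the number of such $j$-element subsets over $R$, we get
$$
(pq)^jN_j(f,G)\le(2s)^j+n^{2j}\rho(G).
$$
By Markov's inequality, the last term exceeds $1$ with probability at most $n^{2j}2^{-s}$.
\end{proof}

Taking $s=\lceil\ln^2n\rceil$, we obtain, for fixed $d,c,j$ and every $(d,c)$-circuit $f$,
\begin{equation}\label{meanfew}
p^j\,\E N_j(f,G)\le(\ln n)^{O(1)}.
\end{equation}

\textbf{Fourier expansion}
\smallskip

The functions $\chi_S=\prod_{\xi\in S}\frac{x_\xi-p}{\sqrt{p(1-p)}}$, $S\subseteq\cE$, form an orthonormal basis with respect to the distribution of $G(n,p)$ (see~\cite[Section 8.4]{OD}). Write $\hat f(S)=\E f(G)\chi_S(G)$. Averaging over the variables of $S$ first gives
$$
\hat f(S)=(p(1-p))^{|S|/2}a_S,\qquad\text{where } a_S=\E\bigl(\partial_Sf(G)\mid G\cap S=\varnothing\bigr).
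$$
If $f$ is $\{0,1\}$-valued and $p\le1/2$, then $|\partial_Sf|\le2^{|S|}$ and $\Pp(G\cap S=\varnothing)\ge2^{-|S|}$. So, for $S\neq\varnothing$,
\begin{equation}\label{coef}
|a_S|\le4^{|S|}\,\Pp(S\text{ is essential for }f\text{ at }G).
\end{equation}

For $U\subseteq V_n$, let $f_U(G)$ be the average of $f(\pi G)$ over the permutations $\pi$ that fix each vertex of $U$. Thus $f_\varnothing=\bar f$. The orbits of these permutations on subsets of $\cE$ are called \textit{$U$-orbits}. The coefficient $\hat f_U(S)$ of $f_U$ is the average of $\hat f$ over the $U$-orbit of $S$. Therefore, for every $U$-orbit $\cO$,
\begin{equation}\label{orbit}
\sum_{S\in\cO}\hat f_U(S)^2=\frac1{|\cO|}\Bigl(\sum_{S\in\cO}\hat f(S)\Bigr)^2\le\sum_{S\in\cO}\hat f(S)^2.
\end{equation}

The next lemma is proved by the reduction to the uniform measure due to Blais, O'Donnell and Wimmer~\cite{BOW}.

\begin{lemma}\label{tail}
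Fix $d,c$ and $\eta>0$, and let $r=\lfloor n^\eta\rfloor$. Uniformly over $p\in(0,1)$ and $(d,c)$-circuits $f$, we have $\sum_{|S|>r}\hat f(S)^2=n^{-\omega(1)}$.
\end{lemma}

\begin{proof}
Let $G^0,G^1$ be independent copies of $G(n,p)$. For $z\in\{0,1\}^\cE$, let $G_z$ contain $\xi$ if and only if $\xi\in G^{z_\xi}$. For fixed $G^0,G^1$, the function $F(z)=f(G_z)$ is computed by a $(d,c)$-circuit. Let $z$ be uniform, and let $z'$ agree with $z$ in each coordinate independently with probability $(1+\theta)/2$, where $\theta\in[0,1]$. Computing $\E F(z)F(z')$ in the two bases, we get
$$
\sum_T\theta^{|T|}\,\E\tilde F(T)^2=\sum_S\Bigl(\frac{1+\theta}2\Bigr)^{|S|}\hat f(S)^2.
$$
Sum the coefficients of $\theta^i$ over $i>r/2$. On the right, the result is at least $\frac12\sum_{|S|>r}\hat f(S)^2$. On the left, it is $n^{-\omega(1)}$ by part 2 of Theorem~\ref{switch}.
\end{proof}

Finally, for Theorem~\ref{thm_collapse} we need a concentration inequality (see also~\cite[Section 7.8]{AS}).

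\begin{theorem}[Kim and Vu~\cite{KV}]\label{kimvu}
Let $\cO$ be a family of $e$-element subsets of $\cE$, and let $X$ be the number of its members contained in $G(n,p)$. For $S\subseteq\cE$ put $E_S=p^{e-|S|}|\{T\in\cO:S\subseteq T\}|$. Let $E=\max_SE_S$ and $E'=\max_{S\ne\varnothing}E_S$. There is a constant $a=a(e)$ such that, for $\lambda>1$,
$$
\Pp\bigl(|X-\E X|>a\lambda^e\sqrt{EE'}\bigr)\le a|\cE|^{e-1}\exp(-\lambda).
$$
\end{theorem}

\section{When the law fails}\label{fail}

Every FO sentence is order-invariant. So, for $\alpha\in\cX$, the negative part of Theorem~\ref{thm_law} is contained in Theorem~\ref{thm_SS}.

Theorem~\ref{thm_circuit} does not extend to any $\alpha\in\cX$ either. For such $\alpha$ there is a strictly balanced graph $H$ whose ratio of edges to vertices is $1/\alpha$: a tree with $\ell$ edges if $\alpha=1+1/\ell$, and a graph provided by~\cite{RV} if $\alpha\le1$. The number of copies of $H$ in $G(n,n^{-\alpha})$ is asymptotically Poisson with a positive mean~\cite[Chapter 3]{JLR}. Thus the indicator $f=\bar f$ of the FO property of containing $H$ has variance bounded away from zero.

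Invariance cannot be dropped from Theorem~\ref{thm_law}. For $\alpha<1$, the first two vertices a.a.s. are nonadjacent, are not isolated and have different least neighbors. By symmetry, the sentence ``the least neighbor of the first vertex precedes the least neighbor of the second one'' has limiting probability $1/2$.

\section{When the law holds}\label{hold}

From now on, $\alpha>0$ is fixed and $\alpha\notin\cX$.

\subsection{Proof of Theorem~\ref{thm_circuit}}\label{sec_decay}

All three theorems rest on the following lemma, which is proved in Section~\ref{sec_class}.

\begin{lemma}\label{decay}
For all positive integers $d,c$ there is $\eta\in(0,\alpha)$ such that the following holds for all large $n$. Let $r=\lfloor n^\eta\rfloor$ and
$$
p\in J_n:=[n^{-\alpha-\eta},n^{-\alpha+\eta}].
$$
If $f$ is a $(d,c)$-circuit, $|U|\le r$ and $1\le e\le r$, then
$$
\sum_{|S|=e}\hat f_U(S)^2\le n^{-\eta e}.
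$$
\end{lemma}

The sets with $|S|>r$ are covered by~\eqref{orbit} and Lemma~\ref{tail}. Hence, under the same assumptions, for every fixed integer $k\ge0$ and all large $n$,
\begin{equation}\label{high}
\sum_{|S|>k}\hat f_U(S)^2\le2n^{-\eta(k+1)}.
\end{equation}
For $k=0$ the left-hand side is the variance of $f_U$. Taking $U=\varnothing$ and $\delta=\eta/2$, we obtain Theorem~\ref{thm_circuit}.\qed

\subsection{Proof of Theorem~\ref{thm_law}}\label{sec_law}

We allow free variables here, since they will be needed in the next section. Fix an order-invariant formula $\varphi(y_1,\ldots,y_m)$, $m\ge0$. A \textit{pattern} is a triple $\tau=(U,F,\bar a)$, where $U=\{1,\ldots,u\}$ for some $u\ge0$, $F$ is a graph on $U$ and $\bar a\in U^m$. For a graph $G$ on $V_n\supseteq U$, let $f^\tau(G)$ be the truth value of $\varphi(\bar a)$ in the graph obtained from $G$ by replacing $G|_U$ with $F$.

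The function $f^\tau$ is computed by a $(d,c)$-circuit, where $d,c$ depend only on $\varphi$. Let $\eta$ be given by Lemma~\ref{decay}; note that it does not depend on $\tau$. Since $\varphi$ is order-invariant, $(f^\tau)_U=f^\tau$.

\begin{lemma}\label{limit}
For every pattern $\tau$ there is $b(\tau)\in\{0,1\}$ such that $\Pp(f^\tau(G)\ne b(\tau))\le4n^{-\eta}$ for all large $n$ and all $p\in J_n$.
\end{lemma}

\begin{proof}
Let $\mu_n(p)=\E f^\tau(G(n,p))$. By~\eqref{high}, $\mu_n(p)(1-\mu_n(p))\le2n^{-\eta}$ on $J_n$. As $\mu_n$ is continuous, for large $n$ there is $b_n\in\{0,1\}$ such that $|\mu_n(p)-b_n|\le4n^{-\eta}$ on the whole of $J_n$.

To compare $b_n$ with $b_{n+1}$, we use the sampling argument from~\cite{Sh_weak}. For large $n$, the value $p=n^{-\alpha}$ lies in $J_n\cap J_{n+1}$. Put $N=n-u$. Add to $U$ a set $Y$ of $2N+1$ new vertices, place $F$ on $U$, and make every other pair an edge independently with probability $p$. Fix the outcome. For $X\subseteq Y$, consider the truth value of $\varphi(\bar a)$ in the subgraph induced on $U\cup X$. Restricting all quantifiers to $U\cup X$, we see that it is computed from the indicator vector of $X$ by a circuit of bounded depth and polynomial size. Apply Theorem~\ref{slices} and average over the graph. This gives $\mu_{n+1}(p)-\mu_n(p)=o(1)$, and so $b_{n+1}=b_n$ for all large $n$.
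\end{proof}

The case $m=u=0$ is the positive part of Theorem~\ref{thm_law}, with $\delta=\eta/2$.\qed

\subsection{Proof of Theorem~\ref{thm_collapse}}\label{sec_collapse}

We keep the notation of Section~\ref{sec_law}, and put $p=n^{-\alpha}$ and $k=\lceil(A+m)/\eta\rceil$. Call a vertex set $U$ \textit{closed} in $G$ if there is no $B\subseteq G$ with $|B|\le k$ that is dense over $U$ and has no pair inside $U$. On closed sets, the error in Lemma~\ref{limit} is much smaller.

\begin{lemma}\label{closed}
For every pattern $\tau=(U,F,\bar a)$,
$$
\Pp\bigl(U\text{ is closed in }G\text{ and }f^\tau(G)\ne b(\tau)\bigr)=O(n^{-A-m}).
$$
\end{lemma}

\begin{proof}
Write $f=f^\tau$, and consider the polynomial
$$
Q=\sum_{|S|\le k}\hat f(S)\chi_S=\sum_{|S|\le k}a_S\prod_{\xi\in S}(x_\xi-p)=\sum_{|T|\le k}c_T\prod_{\xi\in T}x_\xi .
$$
By~\eqref{high} and Markov's inequality, $|f-Q|\le1/10$ with probability $1-O(n^{-A-m})$.

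The pairs inside $U$ do not occur in $Q$, and $c_T$ is constant on $U$-orbits. For an orbit $\cO$ that occurs in $Q$, let $X_\cO$ be the number of its members contained in $G$. Then
$$
Q=\sum_\cO\beta_\cO\frac{X_\cO}{\E X_\cO},\qquad\text{where }\beta_\cO=\sum_{T\in\cO}c_Tp^{|T|}.
$$
The number of orbits in this sum is bounded. By~\eqref{coef} and~\eqref{meanfew},
\begin{equation}\label{beta}
\sum_\cO|\beta_\cO|\le\sum_{|S|\le k}|a_S|(2p)^{|S|}\le(\ln n)^{O(1)}.
\end{equation}

Call $\cO$ \textit{safe} if all nonempty subsets of its members are sparse over $U$. By Lemma~\ref{critical}, each member of any other orbit has a dense subset. For such orbits, $X_\cO=0$ whenever $U$ is closed.

The orbit $\{\varnothing\}$ is safe and has $X_\cO=1$. Let $\cO$ be any other safe orbit, and $T\in\cO$. Then $\E X_\cO=\Theta(n^{\Delta_U(T)})$. For $\varnothing\ne S\subseteq T$, in the notation of Theorem~\ref{kimvu},
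$$
E_S=O\bigl(n^{\Delta_U(T)-\Delta_U(S)}\bigr)=O\bigl(n^{-\gamma_k}\E X_\cO\bigr).
$$
That theorem, with $\lambda=\ln^2n$, shows that $|X_\cO/\E X_\cO-1|\le n^{-\gamma_k/3}$ with probability $1-n^{-\omega(1)}$.

Let $\beta$ be the sum of $\beta_\cO$ over the safe orbits; this number is not random. In view of~\eqref{beta}, outside an event of probability $O(n^{-A-m})$ we have
$$
U\text{ is closed}\quad\Longrightarrow\quad|f(G)-\beta|\le1/5.
$$
The expected number of dense sets $B\subseteq G$ with $|B|\le k$ is $O(n^{-\gamma_k})$, so $U$ is a.a.s. closed. Also, a.a.s. $f(G)=b(\tau)$ by Lemma~\ref{limit}. Hence $|b(\tau)-\beta|\le1/5$ for large $n$, and then $|f(G)-\beta|\le1/5$ implies $f(G)=b(\tau)$.
\end{proof}

Next we show that every tuple lies in a closed set of bounded size. For a vertex set $U$, let $D(U)$ be $|U|$ minus $\alpha$ times the number of edges of $G|_U$. Start with the set of entries of an $m$-tuple, for which $D\le m$. As long as the current set is not closed, add to it the vertices of a set $B$ that witnesses this. Each step adds at most $2k$ vertices and decreases $D$ by at least $\gamma_k$. After $t=\lceil(A+m)/\gamma_k\rceil$ steps we would have a set of at most $u_0=m+2kt$ vertices with $D\le-A$. By the union bound, $G$ has such a set with probability $O(n^{-A})$. So, with probability $1-O(n^{-A})$:
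\begin{itemize}
\item[\textbf{C1}] Every $m$-tuple lies in a closed set $U$ with $|U|\le u_0$ and $D(U)\le m$.
\end{itemize}

Let $\mathcal{T}$ be the finite set of patterns $(U,F,\bar a)$ with $|U|\le u_0$ and $|U|-\alpha|F|\le m$, where $|F|$ is the number of edges. A tuple $\bar y$ \textit{realizes} such a pattern if there is an induced embedding of $F$ into $G$ that has a closed image and maps $\bar a$ to $\bar y$. This is expressed by an FO formula without $<$.

The event in Lemma~\ref{closed} is independent of $G|_U$. Sum over all injections of $U$ into $V_n$ and use the invariance of $\varphi$. We find that the probability that some tuple $\bar y$ realizes $\tau\in\mathcal{T}$, while the value of $\varphi(\bar y)$ is not $b(\tau)$, is at most $n^{|U|}p^{|F|}\cdot O(n^{-A-m})=O(n^{-A})$. So, with probability $1-O(n^{-A})$:
\begin{itemize}
\item[\textbf{C2}] Whenever a tuple $\bar y$ realizes some $\tau\in\mathcal{T}$, the value of $\varphi(\bar y)$ is $b(\tau)$.
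\end{itemize}

Let $\psi(\bar y)$ say that $\bar y$ realizes some $\tau\in\mathcal{T}$ with $b(\tau)=1$. Under C1, every tuple realizes a pattern from $\mathcal{T}$. Together with C2, this shows that $\varphi$ and $\psi$ agree on all tuples.\qed

\subsection{Classification of essential sets}\label{sec_class}

It remains to prove Lemma~\ref{decay}. Fix a $(d,c)$-circuit $f$.

\subsubsection{Auxiliary lemmas}

Let $g$ be a gate with inputs $g_1,\ldots,g_L$, listed in a fixed order. If $g$ is an OR gate, let $\sigma_g(W)$ be the least $i$ with $g_i(W)=1$. If it is an AND gate, take the least $i$ with $g_i(W)=0$. If there is no such $i$, put $\sigma_g(W)=L+1$. The value of $\sigma_g$ determines the value of $g$.

A set $B$ disjoint from $W$ is a \textit{block} of $g$ at $W$ if
$$
\sigma_g(W\cup B)\ne\sigma_g(W)\qquad\text{and}\qquad\sigma_g(W\cup Z)=\sigma_g(W)\ \text{ for all }Z\subsetneq B.
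$$
We use $\sigma_g$ here, rather than $g$ itself, for the sake of the first part of the next lemma.

\begin{lemma}\label{block}
Let $B$ be a block of $g$ at $W$, and let $i=\sigma_g(W)$.

1. The set $B$ is essential at $W$ for one of the inputs of $g$.

2. The set $B$ is essential at $W$ for the indicator of $\{\sigma_g=i\}$.

3. If $B'\subsetneq B$, then $B\setminus B'$ is a block of $g$ at $W\cup B'$.
\end{lemma}

\begin{proof}
Suppose that a function takes one value on all $W\cup Z$, $Z\subsetneq B$, and another value on $W\cup B$. Then $B$ is essential for it at $W$, because $\partial_B$ vanishes on constants. This proves part 2. For part 1, let $i'=\sigma_g(W\cup B)$, and let $g$ be an OR gate. If $i'<i$, then $g_{i'}$ equals $0$ on all $W\cup Z$, $Z\subsetneq B$, and $1$ on $W\cup B$. If $i'>i$, then $g_i$ equals $1$ on the former graphs and $0$ on the latter. For an AND gate, interchange $0$ and $1$. Part 3 follows from the definition.
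\end{proof}

\begin{lemma}\label{chain}
Let $B$ be essential for a gate $g$ at $W$. Then there are a partition $B=B_1\sqcup\ldots\sqcup B_t$ and subsets $Z_i\subseteq B_i$ such that each $B_i$ is a block of $g$ at $W\cup Z_1\cup\ldots\cup Z_{i-1}$.
\end{lemma}

\begin{proof}
We use induction on $|B|$. The function $g$ is not constant on the graphs $W\cup Z$, $Z\subseteq B$, and hence neither is $\sigma_g$. Choose an inclusion-minimal $B_1\subseteq B$ with $\sigma_g(W\cup B_1)\ne\sigma_g(W)$. It is a block at $W$. If $B_1=B$, we are done. Otherwise, by~\eqref{split}, there is $Z_1\subseteq B_1$ such that $B\setminus B_1$ is essential for $g$ at $W\cup Z_1$, and the induction hypothesis applies.
\end{proof}

We now choose the constants. Put $\delta_0=\min\{\alpha/2,1\}$ and, for $h=1,\ldots,d$,
\begin{equation}\label{constants}
k_h=\Bigl\lceil\frac{2c}{\delta_{h-1}}\Bigr\rceil,\qquad
\delta_h=\frac12\min\Bigl\{\frac{\delta_{h-1}}2,\ \frac{\gamma_{k_h}}{4k_h}\Bigr\}.
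\end{equation}
The numbers $\delta_h$ decrease, so $K=k_d$ is the largest of the $k_h$. With $C=C(d+1)$ from Theorem~\ref{switch}, put
$$
\eta=\min\Bigl\{\frac{\delta_d}{10},\ \frac{\gamma_K}{10(2C+4)K}\Bigr\},\qquad
r=\lfloor n^\eta\rfloor,\qquad
\Lambda=n^{(2C+4)K\eta}\le n^{\gamma_K/10}.
$$
Below, $p\in J_n$, and $n$ is large enough in terms of $\alpha,d,c$ only. In particular, $p\le1/2$.

Call a graph $W$ \textit{bad} if, for some gate $g$ and some $j\le K$, there are more than $\Lambda n^{\alpha j}$ blocks of $g$ at $W$ of size $j$. Call $G$ \textit{typical} if no graph $G\cup Z$ with $|Z|\le r$ is bad.

\begin{lemma}\label{typical}
The graph $G(n,p)$ is typical with probability at least $1-n^{-3r}$.
\end{lemma}

\begin{proof}
There are at most $n^c(n^c+1)$ indicators of events $\{\sigma_g=i\}$. Each is a conjunction of nodes and negated nodes of $f$. By De Morgan's laws, it has a circuit of depth at most $d+1$ and size at most $2n^c+1$. Apply Lemma~\ref{few} to these indicators with $s=r^2$. For $j\le K$,
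$$
2\bigl(2s^{C+1}/p\bigr)^j\le2^{K+1}n^{(2C+3)K\eta}n^{\alpha j}\le\Lambda n^{\alpha j}.
$$
By part 2 of Lemma~\ref{block}, $\Pp(G\text{ is bad})\le n^{O(1)}2^{-r^2}$. For a fixed $Z$ with $|Z|\le r$,
$$
\Pp(G\cup Z\text{ is bad})=\Pp(G\text{ is bad}\mid Z\subseteq G)\le p^{-r}\,\Pp(G\text{ is bad}).
$$
There are at most $n^{2r}$ such sets $Z$. So $G$ fails to be typical with probability at most $n^{O(r)}2^{-r^2}\le n^{-3r}$.
\end{proof}

\subsubsection{Small blocks}

In this section and the next one, $G$ is a fixed typical graph, and no probability is involved. Define the \textit{weight} of $B$ over $U$ by
$$
w_U(B)=n^{-(v_U(B)+\alpha|B|)/2}.
$$
For disjoint $B$ and $B'$,
\begin{equation}\label{mult}
w_U(B\cup B')=w_U(B)\,w_{U\cup V(B)}(B').
\end{equation}
A triple $(U,W,e)$, where $e\ge1$ is an integer, is \textit{admissible} if
$$
G\subseteq W,\qquad|W\setminus G|+e\le r,\qquad|U|+2e\le3r.
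$$

\begin{lemma}\label{small}
Let $g$ be a gate, and let $(U,W,j)$ be admissible with $j\le K$. The blocks of $g$ at $W$ of size $j$ have total weight at most $n^{-\gamma_j/4}$ over $U$.
\end{lemma}

\begin{proof}
For $e\le j$, the number of all subsets of $\cE$ of type $(v,e)$ over $U$ is at most
\begin{equation}\label{alltype}
n^v(|U|+v)^{2e}\le n^v(3r)^{2K}\le\Lambda n^v.
\end{equation}
The number of these types is bounded. We treat the three kinds of blocks in turn.

\smallskip
\textbf{Sparse blocks.} The weight of a sparse block is $n^{-\alpha j-\Delta_U(B)/2}\le n^{-\alpha j-\gamma_j/2}$. Since $W$ is not bad, their total weight is at most $\Lambda n^{-\gamma_j/2}$.

\smallskip
\textbf{Dense blocks.} The weight of a dense block of type $(v,j)$ is $n^{-v+\Delta_U(B)/2}\le n^{-v-\gamma_j/2}$. By~\eqref{alltype}, their total weight is $O(\Lambda n^{-\gamma_j/2})$.

\smallskip
\textbf{Critical blocks.} The weight of a critical block $B$ is $n^{-\alpha j}$. By Lemma~\ref{critical}, it has a dense proper subset $B'$, say of type $(v,e)$. By part 3 of Lemma~\ref{block}, $B\setminus B'$ is a block at $W\cup B'$, and this graph is not bad. For a given type of $B'$, there are therefore at most
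$$
\Lambda n^v\cdot\Lambda n^{\alpha(j-e)}\le\Lambda^2n^{\alpha j-\gamma_j}
$$
choices of $B$. So the total weight of the critical blocks is $O(\Lambda^2n^{-\gamma_j})$.

\smallskip
As $\Lambda^2\le n^{\gamma_j/5}$, the sum of the three bounds is $O(n^{-3\gamma_j/10})$, which is at most $n^{-\gamma_j/4}$.
\end{proof}

\subsubsection{Essential sets of arbitrary size}

\begin{lemma}\label{main}
Let $0\le h\le d$, let $g$ be a node of height at most $h$, and let $(U,W,e)$ be admissible. The $e$-element sets essential for $g$ at $W$ have total weight at most $n^{-\delta_he}$ over $U$.
\end{lemma}

\begin{proof}
We use induction on $h$. A constant has no essential sets. The only set that can be essential for $x_\xi$ or $\neg x_\xi$ is $\{\xi\}$, and its weight is at most $n^{-\alpha/2}\le n^{-\delta_0}$. This settles the case of a source.

Let $g$ be a gate. We claim that, for every admissible $(U',W',j)$,
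\begin{equation}\label{allblocks}
\sum_{\substack{B\text{ is a block of }g\text{ at }W'\\|B|=j}}w_{U'}(B)\le n^{-2\delta_hj}.
\end{equation}
If $j\le k_h$, then by Lemma~\ref{small} and~\eqref{constants} the sum is at most $n^{-\gamma_{k_h}/4}\le n^{-2\delta_hj}$. Let $j>k_h$. By part 1 of Lemma~\ref{block}, every block is essential at $W'$ for one of the at most $n^c$ inputs of $g$. These inputs have height at most $h-1$. By the induction hypothesis and~\eqref{constants}, the sum is at most
$$
n^{c-\delta_{h-1}j}\le n^{-\delta_{h-1}j/2}\le n^{-2\delta_hj}.
$$
This proves~\eqref{allblocks}.

By Lemma~\ref{chain}, every essential set $B$ of size $e$ arises from a sequence $B_1,Z_1,\ldots,B_t,Z_t$. Put
$$
e_i=|B_i|,\qquad U_i=U\cup V(B_1\cup\ldots\cup B_{i-1}),\qquad W_i=W\cup Z_1\cup\ldots\cup Z_{i-1}.
$$
Each triple $(U_i,W_i,e_i)$ is admissible, and $w_U(B)=\prod_iw_{U_i}(B_i)$ by~\eqref{mult}.

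Fix $e_1,\ldots,e_t$. The sets $U_i$ and $W_i$ depend only on the terms that precede $B_i$. Given those terms, the sum of $w_{U_i}(B_i)$ over the possible pairs $(B_i,Z_i)$ is at most $2^{e_i}n^{-2\delta_he_i}$ by~\eqref{allblocks}. Summing over the last pair, then over the one before it, and so on, we obtain at most $2^en^{-2\delta_he}$. There are $2^{e-1}$ sequences of positive integers with sum $e$. Hence the total weight is at most $4^en^{-2\delta_he}\le n^{-\delta_he}$.
\end{proof}

\subsubsection{Proof of Lemma~\ref{decay}}

Now $G=G(n,p)$ is random again. Let $|U|\le r$ and $1\le e\le r$, and let $Y$ be the total weight over $U$ of the $e$-element sets essential for $f$ at $G$. If $G$ is typical, then $(U,G,e)$ is admissible, and $Y\le n^{-\delta_de}$ by Lemma~\ref{main}. In any case $Y\le n^{2e}$. Since $\delta_d\le1$, Lemma~\ref{typical} gives
$$
\E Y\le n^{-\delta_de}+n^{2e-3r}\le2n^{-\delta_de}.
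$$

A $U$-orbit $\cO$ of sets of type $(v,e)$ has $v\le2e\le2r$, and so
$$
|\cO|\ge\binom{n-|U|}{v}\ge n^v(4r)^{-2e}.
$$
We apply~\eqref{orbit} and bound the Euclidean norm of a vector by the sum of the absolute values of its coordinates. Using also~\eqref{coef} and $p\le n^{-\alpha+\eta}$, we get
\begin{align*}
\Bigl(\sum_{|S|=e}\hat f_U(S)^2\Bigr)^{1/2}
&\le(4r)^e\sum_{|S|=e}n^{-v_U(S)/2}\,|\hat f(S)|\\
&\le(16r)^e\sum_{|S|=e}n^{-v_U(S)/2}p^{e/2}\,\Pp(S\text{ is essential for }f\text{ at }G)\\
&\le\bigl(16rn^{\eta/2}\bigr)^e\,\E Y\ \le\ \bigl(32\,n^{3\eta/2-\delta_d}\bigr)^e.
\end{align*}
Since $\delta_d\ge10\eta$, the last expression is at most $n^{-\eta e/2}$. This proves Lemma~\ref{decay}, and with it Theorems~\ref{thm_law},~\ref{thm_collapse} and~\ref{thm_circuit}.\qed

\end{document}
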